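\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\title{The threshold bias for spanning graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maker and Breaker take turns claiming free edges of $K_n$, with Maker taking one edge per turn and Breaker taking $b$. We show that for every $\Delta\ge3$ there is $c>0$ such that, if $b\le cn^{2/(\Delta+3)}$, then Maker can claim a graph which contains every $n$-vertex graph of maximum degree at most $\Delta$. This is best possible up to the value of $c$. It proves a conjecture of Liebenau and Nenadov, who established the case of $K_{\Delta+1}$-factors. For $\Delta=2$ we prove the same statement for $b\le c\sqrt n$, which is again best possible. In particular, the threshold bias of the triangle-factor game is of order $\sqrt n$.
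\end{abstract}

\section{Introduction}

In a \emph{$b$-biased Maker--Breaker game} on $K_n$, two players alternately claim free edges until none is left. Maker moves first and claims one edge per round, while Breaker claims $b$. In the \emph{$H$-game}, Maker wins if her graph contains a copy of the graph $H$. A larger bias can only help Breaker, and the largest $b$ for which Maker wins is called the \emph{threshold bias}. The study of this parameter goes back to Chv\'atal and Erd\H{o}s~\cite{CE}, who showed that it has order $\sqrt n$ when $H$ is a triangle. Bednarska and {\L}uczak~\cite{BL} found its order for every fixed graph $H$.

We are interested in spanning graphs $H$. Let $\cH(n,\Delta)$ be the family of graphs with $n$ vertices and maximum degree at most $\Delta$. Let $b_\Delta=b_\Delta(n)$ be the largest $b$ such that Maker wins the $b$-biased $H$-game for every $H\in\cH(n,\Delta)$. Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{ABKNP} proved that
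\[
 b_\Delta=\Omega\big((n/\log n)^{1/\Delta}\big),
\]
and to our knowledge this has remained the best general lower bound. Liebenau and Nenadov~\cite{LN} then showed that for $\Delta\ge3$ the threshold bias of the $K_{\Delta+1}$-factor game has order $n^{2/(\Delta+3)}$. They conjectured that no graph in $\cH(n,\Delta)$ is substantially harder to build, that is, $b_\Delta=\Theta(n^{2/(\Delta+3)})$ for all $\Delta\ge3$. Their theorem does not cover triangle-factors, for which the known bounds differ by a factor of $\sqrt{\log n}$.

We prove the conjecture and also settle the case $\Delta=2$. Moreover, a single strategy gives Maker all graphs in $\cH(n,\Delta)$ at once.

\begin{theorem}\label{thm:main}
Let $\beta_2=1/2$, and let $\beta_\Delta=2/(\Delta+3)$ for $\Delta\ge3$. For every $\Delta\ge2$ there are $c,C>0$ such that the following holds in the $b$-biased game on $K_n$, for all sufficiently large $n$.
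\begin{enumerate}[label=(\roman*)]
\item\label{main:M} If $b\le cn^{\beta_\Delta}$, then Maker can claim a graph which contains every $H\in\cH(n,\Delta)$.
\item\label{main:B} If $b\ge Cn^{\beta_\Delta}$, then Breaker can prevent Maker from claiming $\lfloor n/(\Delta+1)\rfloor$ vertex-disjoint copies of $K_{\Delta+1}$.
\end{enumerate}
In particular, $b_\Delta=\Theta(n^{\beta_\Delta})$.
\end{theorem}

The new statement is \ref{main:M}; part \ref{main:B} follows quickly from \cite{CE} and \cite{LN}. Compared with \cite{ABKNP}, we remove the logarithm for $\Delta\in\{2,3\}$ and improve the exponent for all $\Delta\ge4$.

The proof also shows that for $\Delta\ge3$ the hardest graphs are essentially unique. Unless $H$ is very close to a clique-factor, Maker can afford a polynomially larger bias.

\begin{theorem}\label{thm:stab}
For every $\Delta\ge3$ there is $\eps>0$ such that the following holds for all sufficiently large $n$. If $b\le n^{2/(\Delta+3)+\eps}$, then Maker can claim a graph which contains every $H\in\cH(n,\Delta)$ in which at least $n^{1-\eps}$ vertices lie in no copy of $K_{\Delta+1}$.
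\end{theorem}

For $\Delta\ge3$ we build on recent progress in random graphs. Campos and Cheng~\cite{CC}, starting from work of Campos and Samotij~\cite{CS}, proved a container theorem which applies to hypergraphs of very large uniformity. Campos, Morris, Morris and Riordan~\cite{CMMR} used it to show that $G(n,p)$ typically contains every $H\in\cH(n,\Delta)$ when $p\ge n^{-2/(\Delta+2)+\eps}$. Our proof has the same outline as theirs: apply containers to the copies of $H$ with the edges of a sparse graph removed, cover the vertices at which the resulting obstructions concentrate by small pieces of $H$, and embed the rest with the Lu--Sz\'ekely local lemma. Their covering step uses a truly random graph, and by Theorem~\ref{thm:main}~\ref{main:B} their exponent cannot be attained against Breaker. Our main task is to find pieces of $H$ which Maker can build at \emph{every} vertex, and to show that these suffice. The case $\Delta=2$ is proved by a separate argument without containers.

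\medskip
\noindent{\bf Structure of the paper.}\\
Section~\ref{sec:intuition} recalls how Maker can imitate a random graph and explains the exponents. Section~\ref{sec:prelim} collects tools. Maker's strategy is given in Section~\ref{sec:maker} for $\Delta\ge3$ and in Section~\ref{sec:two} for $\Delta=2$. Section~\ref{sec:breaker} deals with Breaker.

\section{Probabilistic intuition}\label{sec:intuition}

Against bias $b$, Maker can hope to claim most of a random graph of density about $1/b$. Bednarska and {\L}uczak~\cite{BL} made this precise with a global bound on the number of lost edges, and Ferber, Krivelevich and Naves~\cite{FKN} bounded the loss at each vertex. We use the following refinement, which also controls the loss inside each neighbourhood. It is due to Allen et al.~\cite{ABKNP}, and we take the formulation from \cite[Theorem 2.1]{LN}. As usual, \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$.

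\begin{theorem}\label{thm:abknp}
Let $\gamma=\gamma(n)\in(0,1)$, $p\ge10^8\gamma^{-2}n^{-1/2}$ and $b\le10^{-24}\gamma^6/p$. Fix a strategy of Breaker in the $b$-biased game on $K_n$ and let $\Gamma\sim G(n,p)$. Then a.a.s.\ Maker can claim, against this strategy, a spanning subgraph $G\se\Gamma$ with minimum degree at least $(1-\gamma)np$ in which $N_\Gamma(v)$ spans at least $(1-\gamma)n^2p^3/2$ edges for every vertex $v$.
\end{theorem}

Given a spanning subgraph $G\se\Gamma$, we call the edges of $\Gamma$ outside $G$ \emph{lost}. We say that $G$ is \emph{$(\gamma,p)$-close} to $\Gamma$ if, for every vertex $v$,
\begin{itemize}
\item the degree of $v$ in $\Gamma$ is $(1\pm\gamma)np$,
\item at most $2\gamma np$ lost edges contain $v$, and
\item at most $\gamma n^2p^3$ lost edges lie inside $N_\Gamma(v)$.
\end{itemize}

\begin{corollary}\label{cor:close}
Let $\gamma,p,b$ be as in Theorem~\ref{thm:abknp} with $\gamma\ge n^{-1/10}$, and let $\cP$ be a property which $G(n,p)$ has a.a.s. For large $n$, Maker has a strategy to claim a graph which is $(\gamma,p)$-close to some graph with property $\cP$.
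\end{corollary}

\begin{proof}
By Chernoff's inequality, a.a.s.\ all degrees in $G(n,p)$ are $(1\pm\gamma)np$ and every neighbourhood spans at most $(1+\gamma)n^2p^3/2$ edges. By Theorem~\ref{thm:abknp}, no strategy of Breaker keeps Maker from her goal. The game is finite and has perfect information, so she has a winning strategy.
\end{proof}

The following heuristic explains the exponents. Let $B$ be a small piece of $H$ with a root $x$, and consider the copies of $B$ in $\Gamma$ which map $x$ to a given vertex. For each edge $f$ of $B$, closeness says that few copies of the graph induced on $f\cup\{x\}$ have lost the edge $f$. For the same to hold for copies of $B$, we need $n^jp^m\ge1$ whenever $j$ further vertices of $B$ bring $m$ further edges. Each further vertex has degree at most $\Delta$ and sends at most three edges to $f\cup\{x\}$. Hence $m\le(\Delta+3)j/2$, which suggests $p=n^{-2/(\Delta+3)}$. For $\Delta=2$ we have the better bound $m\le2j$, which suggests $p=n^{-1/2}$.

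Equality in $m\le(\Delta+3)j/2$ occurs for $K_{\Delta+1}$, but also for other rooted graphs, such as $K_{\Delta+1}$ minus an edge at the root. We show that, outside cliques, these cases can be circumvented by choosing the root well. This leaves polynomial room, which pays for the logarithms in the container theorem. Cliques leave no room and are built in a separate game. A similar separation is used to remove logarithms from a Ramsey threshold in \cite{CDMM}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V=V(K_n)$ and $n$ is sufficiently large. An \emph{embedding} is an injective graph homomorphism. We write $e(J)$ for the number of edges inside a vertex set $J$, and $\deg(v,J)$ for the number of neighbours of $v$ in $J$. Edge sets are also viewed as graphs without isolated vertices. Implicit constants may depend on $\Delta$. For the inequalities of Chernoff and Janson, see \cite{JLR}.

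\subsection{Counting edges}

If $J$ and $Y$ are disjoint vertex sets in a graph of maximum degree at most $\Delta$, then
\begin{equation}\label{eq:add}
 e(J\cup Y)-e(J)=\frac12\sum_{w\in Y}\big(\deg(w,J\cup Y)+\deg(w,J)\big)\le\frac{\Delta+|J|}{2}\,|Y|.
\end{equation}

\begin{lemma}\label{lem:density}
Let $D$ be a graph of maximum degree at most $\Delta$ in which some $\kappa$ vertices have pairwise disjoint closed neighbourhoods. If $m=v(D)-\kappa\ge1$, then $e(D)-1\le(m-1)(\Delta+2)/2$.
\end{lemma}

\begin{proof}
The degrees of the $\kappa$ vertices sum to at most $m$, and every other vertex has degree at most $\min\{\Delta,m\}$. If $m\le\Delta$, this gives $2e(D)-2\le m(m+1)-2=(m-1)(m+2)$. If $m\ge\Delta$, it gives $2e(D)-2\le m(\Delta+1)-2=(m-1)(\Delta+2)-(m-\Delta)$.
\end{proof}

\subsection{Hitting sets and containers}

The first tool is Beck's criterion~\cite{Beck}, with the roles of the players exchanged.

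\begin{theorem}\label{thm:beck}
Let $\cT$ be a family of subsets of $E(K_n)$ with $\sum_{T\in\cT}2^{-|T|/b}<1/2$. In the $b$-biased game, Maker can claim an edge of every $T\in\cT$, even if Breaker moves first.
\end{theorem}

A family $\cA$ of non-empty sets \emph{covers} a hypergraph if every hyperedge contains a member of $\cA$. Its \emph{$q$-weight} is $w_q(\cA)=\sum_{A\in\cA}q^{|A|}$. The following is the theorem of Campos and Cheng~\cite[Theorem 1.1]{CC}, where we bound the uniformity by $N$ and the number of containers by the number of possible fingerprints.

\begin{theorem}\label{thm:containers}
Let $\cF$ be a hypergraph on $N$ vertices, let $0<q<\eta<1/2$, and put $m=2^8(\log N)^2qN/\eta$. There is a family $\cC$ of at most $\sum_{j\le m}\binom Nj$ vertex sets, called containers, such that every independent set of $\cF$ lies in a container, and for every $C\in\cC$ the induced hypergraph $\cF[C]$ has a cover of $q$-weight at most $\eta qN$.
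\end{theorem}

\subsection{A local lemma}

Let $\sigma\colon X\to V$ be a uniformly random bijection, and let $\phi_1,\dots,\phi_t$ be random variables with finite ranges, all mutually independent. An \emph{elementary event} prescribes the values of $\sigma$ on a set $X'\se X$ and the values of $\phi_i$ for $i$ in a set $I\se[t]$, where $X'$ and $I$ are not both empty. Its \emph{scope} is the subset of $X\sqcup V\sqcup[t]$ formed by $X'$, the prescribed image of $X'$, and $I$. Given a family of elementary events, the \emph{load} on an element $z$ is the sum of $2^{|\mathrm{scope}(E)|}\Pr(E)$ over the events $E$ whose scope contains $z$. The next lemma is a minor variant of a result of Lu and Sz\'ekely~\cite{LS}.

\begin{lemma}\label{lem:LLL}
If every load is at most $1/2$, then with positive probability no event of the family occurs.
\end{lemma}

\begin{proof}
Fix an event $E$. Modify a random outcome by overwriting the variables $\phi_i$ prescribed by $E$, and by correcting the prescribed values of $\sigma$ one at a time, each with a transposition. The result is distributed as an outcome conditioned on $E$. An elementary event whose scope is disjoint from that of $E$ still holds if it held before. Hence conditioning on the failure of any set of such events does not increase the probability of $E$.

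Put $x_E=2^{|\mathrm{scope}(E)|}\Pr(E)$. The product of $1-x_{E'}$ over all $E'$ whose scope meets that of $E$ is at least $2^{-|\mathrm{scope}(E)|}=\Pr(E)/x_E$. Thus the lopsided local lemma~\cite{ES} applies.
\end{proof}

\section{Maker's strategy for $\Delta\ge3$}\label{sec:maker}

Fix $\Delta\ge3$, set $R=2\Delta+6$ and $s=\Delta^{R+1}$, and let $\eps>0$ be sufficiently small in terms of $\Delta$. Put
\[
 \theta=\frac2{\Delta+3}+8\eps,\qquad q=n^{-\theta},\qquad \delta=1-\frac{\theta(\Delta+2)}2,\qquad \ell=(\log n)^{3s}.
\]
Then $\theta<2/5$ and $\delta\ge1/R$. In the setting of Lemma~\ref{lem:density} we have
\begin{equation}\label{eq:density}
 m-\theta e(D)\ge1-\theta+\delta(m-1).
\end{equation}

A \emph{ball} $(B,x)$ is a graph $B$ of maximum degree at most $\Delta$ in which all vertices are within distance $R$ of the root $x$. It has at most $s$ vertices. Its \emph{boundary} $\partial B$ is the set of vertices at distance exactly $R$ from $x$. The ball \emph{around} a vertex $x$ of $H$ is the subgraph induced by the vertices within distance $R$ of $x$. For $x\in J\se V(B)$ let
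\[
 \rho(J)=|J|-1-\theta e(J),
\]
and write $\rho(B)=\rho(V(B))$. Thus $G(n,q)$ has about $n^{\rho(J)}$ embeddings of $B[J]$ with a given image of $x$, in expectation. By \eqref{eq:density}, $\rho(J)\ge1-\theta$ unless $J=\{x\}$.

The first definition says that a ball can be embedded at every vertex in a well-distributed way. The second describes the balls for which Maker achieves this with room to spare.

\begin{definition}\label{def:support}
A graph $S$ on $V$ \emph{supports} a ball $(B,x)$ if for each $v\in V$ there is a random embedding $\phi_v\colon B\to S$ with $\phi_v(x)=v$ such that the following hold, where $\mu_v(w)=\Pr\big(w\in\phi_v(B-x)\big)$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\sum_v\mu_v(w)\le\ell$ for every $w\in V$.
\item\label{S2} $\sum_w\mu_v(w)\mu_{v'}(w)$ is at most $\ell/n$ if $v\ne v'$, and at most $\ell/(nq)$ if $v=v'$.
\item\label{S3} For all $v\in V$, $Q\se\partial B$ and $g\colon Q\to V$, we have $\Pr(\phi_v|_Q=g)\le\ell\max_{J\supseteq Q\cup\{x\}}n^{-\rho(J)}$.
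\end{enumerate}
\end{definition}

\begin{definition}\label{def:tame}
A ball $(B,x)$ is \emph{tame} if for every edge $f$ of $B$ there is a set $J_f\se V(B)$ such that:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} either $J_f=f\cup\{x\}$, or $J_f=f\cup\{x,w\}$ has four vertices, where $w$ is adjacent to the other three and $x$ is adjacent to neither end of $f$;
\item\label{T2} $e(J)-e(J_f)<\frac{\Delta+3}2|J\sm J_f|$ for every $J\supsetneq J_f$.
\end{enumerate}
\end{definition}

There are only finitely many balls up to isomorphism and $\eps$ is small, so \ref{T2} implies
\begin{equation}\label{eq:tame}
 \rho(J)\ge\rho(J_f)\quad\text{for all }J\supseteq J_f.
\end{equation}

The following two lemmas do not involve the game. We prove them in Sections~\ref{sec:tame} and~\ref{sec:embed}.

\begin{lemma}\label{lem:tame}
Let $H\in\cH(n,\Delta)$. Every vertex of $H$ which lies in no copy of $K_{\Delta+1}$ is within distance $\Delta^2$ of a vertex whose ball is tame.
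\end{lemma}

\begin{lemma}\label{lem:embed}
Suppose that $H\in\cH(n,\Delta)$ has at least $n^{1-2\eps}$ vertices at pairwise distance at least $2R+2$ whose balls are all isomorphic to $(B,x)$, and that $S$ supports $(B,x)$. Let $\cA$ be a family of non-empty subsets of $E(K_n)\sm E(S)$ with $w_q(\cA)\le qn^{2-3\eps}$. Then some copy of $H$ in $K_n$ contains no member of $\cA$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{main:M} for $\Delta\ge3$, and of Theorem~\ref{thm:stab}]
Call a graph on $V$ \emph{sparse} if it has at most $\Delta^2qn^2$ edges. Maker aims for a graph $G$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Some sparse $S\se G$ supports $K_{\Delta+1}$, rooted at one of its vertices.
\item\label{P2} Some sparse $S\se G$ supports all tame balls.
\item\label{P3} For every sparse $S\se G$ and every $H\in\cH(n,\Delta)$ not contained in $G$, there is a family $\cA$ of non-empty subsets of $E(K_n)\sm E(S)$ with $w_q(\cA)\le qn^{2-3\eps}$ such that every copy of $H$ in $K_n$ contains a member of $\cA$.
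\end{enumerate}

These properties suffice. Suppose first that at least $n^{1-\eps}$ vertices of $H$ lie in no $K_{\Delta+1}$. By Lemma~\ref{lem:tame}, $\Omega(n^{1-\eps})$ vertices have tame balls. Since degrees are bounded and there are boundedly many isomorphism types, we can select $n^{1-2\eps}$ of them as in Lemma~\ref{lem:embed}. For the graph $S$ from \ref{P2}, that lemma excludes the existence of a family $\cA$ as in \ref{P3}. Hence $H\se G$. In the remaining case, $H$ has $\Omega(n)$ components isomorphic to $K_{\Delta+1}$, and we argue in the same way with \ref{P1} in place of \ref{P2}.

We show that Maker can achieve \ref{P1} against bias $3b$ if $b\le cn^{2/(\Delta+3)}$, and each of \ref{P2} and \ref{P3} against bias $3b$ if $b\le n^{2/(\Delta+3)+\eps}$. She then plays the three games in rotation, taking an arbitrary edge whenever a strategy asks for one she already owns. By symmetry the first two strategies may open with the same edge, and in the third game she may move second. For Theorem~\ref{thm:stab} she omits the first game.

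\paragraph{Game 1.}
Let $p=n^{-2/(\Delta+3)}$, $m=\lceil np/2\rceil$ and $M=n^2p^3$. We claim that for a sufficiently small constant $\gamma>0$, a.a.s.\ $\Gamma\sim G(n,p)$ has the following property: any two vertices have at most $2np^2$ common neighbours, and every set of $m$ vertices spans a $K_\Delta$ even after any $\gamma M$ edges are deleted.

The first part follows from Chernoff's inequality. For the second we use a standard deletion argument (see \cite{RR,BL}). Fix a set $U$ of $m$ vertices. Since $p=\Theta(m^{-2/(\Delta+1)})$, we have $m^jp^{\binom j2}=\Omega(m^2p)=\Omega(M)$ for $2\le j\le\Delta$. By Janson's inequality, $\Gamma[U]$ is $K_\Delta$-free with probability at most $\exp(-\xi M)$, where $\xi=\xi(\Delta)>0$. For a set $F$ of $j$ pairs in $U$, the probability that $F\se\Gamma$ and $\Gamma[U]\sm F$ is $K_\Delta$-free is therefore at most $(p/(1-p))^j\exp(-\xi M)$. Summing over all $F$ with $|F|\le\gamma M$ gives at most
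\[
 \exp(-\xi M)\sum_{j\le\gamma M}\frac{M^j}{j!}\le\exp(-\xi M)\,(3/\gamma)^{\gamma M}\le\exp(-\xi M/2).
\]
As $np^2\ge n^{1/3}$, we have $m\log n=o(M)$, and a union bound over $U$ proves the claim.

If $c$ is small enough, Corollary~\ref{cor:close} lets Maker claim a graph $G_1$ which is $(\gamma,p)$-close to such a graph $\Gamma$. For every $v$, the set $N_{G_1}(v)$ has between $0.9np$ and $1.1np$ vertices, and any $m$ of them span a $K_\Delta$ in $G_1$. So we can greedily choose a family $\mathcal K_v$ of at least $np/(3\Delta)$ disjoint copies of $K_\Delta$ in $G_1[N_{G_1}(v)]$.

Keep each member of each family $\mathcal K_v$ independently with probability $q/p$, and let $N_v$ be the set of vertices in the kept members of $\mathcal K_v$. By Chernoff's inequality, a.a.s.
\begin{itemize}
\item between $nq/(4\Delta)$ and $nq$ members of each $\mathcal K_v$ are kept,
\item each vertex lies in at most $4nq$ of the sets $N_v$, and
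\item $|N_v\cap N_{v'}|\le4\Delta^2nq^2$ for all $v\ne v'$.
\end{itemize}
For the last item, note that the intersecting pairs in $\mathcal K_v\times\mathcal K_{v'}$ form a bipartite graph with at most $2np^2$ edges and maximum degree at most $\Delta$. Split it into $\Delta$ matchings. In each matching the number of kept pairs is binomial with mean at most $2nq^2$, and $nq^2\ge n^{1/5}$.

Fix such an outcome. Let $\phi_v$ map $K_{\Delta+1}$ onto $v$ and a uniformly chosen kept member of $\mathcal K_v$. The union $S$ of all the possible images, over all $v$, is sparse. We have $\mu_v(w)\le4\Delta/(nq)$ for $w\in N_v$ and $\mu_v(w)=0$ otherwise, which gives \ref{S1} and \ref{S2}. The boundary is empty, so \ref{S3} is trivial. This proves \ref{P1}.

\paragraph{Game 2.}
Let $\ell_0=(\log n)^{s+1}$. We claim that a.a.s.\ $\Gamma\sim G(n,q)$ has the following properties, for every ball $(B,x)$.
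\begin{enumerate}[label=($\Gamma$\arabic*)]
\item\label{Ga1} Any two vertices have at most $2nq^2$ common neighbours.
\item\label{Ga2} For every $v$ there are at least $n^{\rho(B)}/2$ embeddings $B\to\Gamma$ with $x\mapsto v$.
\item\label{Ga3} For $x\in J_0\se V(B)$, every map $g\colon J_0\to V$ extends to at most $\ell_0\max_{J\supseteq J_0}n^{\rho(B)-\rho(J)}$ embeddings $B\to\Gamma$.
\end{enumerate}
Property \ref{Ga1} follows from Chernoff's inequality. In \ref{Ga2} we may assume that $B$ has an edge. The expected number of embeddings is $(1-o(1))n^{\rho(B)}$. The expected number of pairs of them which share an edge is
\[
 O\Big(\max_{|J|\ge2}n^{2\rho(B)-\rho(J)}\Big)=O\big(n^{2\rho(B)-(1-\theta)}\big).
\]
By Janson's inequality, \ref{Ga2} fails for a given $v$ with probability $\exp(-\Omega(n^{1-\theta}))$.

For \ref{Ga3} we use moments, as in \cite{JOR}. Let $\nu$ be the maximum in \ref{Ga3}. Let $Z$ count the injective extensions of $g$ which map all edges not inside $J_0$ to $\Gamma$, and put $k=\lceil\log n\rceil$. To bound $\mathbb EZ^k$, choose $k$ extensions in turn. For each one, let $J$ consist of $J_0$ and all vertices mapped into earlier images. There are at most $2^s(ks)^s$ choices for $J$ and the map on $J$, and at most $n^{v(B)-|J|}$ choices for the rest of the map. The $e(B)-e(J)$ edges not inside $J$ are mapped to new pairs. Hence $\mathbb EZ^k\le((2ks)^s\nu)^k$. By Markov's inequality $\Pr(Z>\ell_0\nu)=n^{-\omega(1)}$, and a union bound finishes the proof of the claim.

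Let $\gamma=n^{-\eps}$. Since $3b\le10^{-24}\gamma^6/q$, Corollary~\ref{cor:close} lets Maker claim a graph $S$ which is $(\gamma,q)$-close to a graph $\Gamma$ satisfying \ref{Ga1}--\ref{Ga3}. In particular, $S$ is sparse.

Fix a tame ball $(B,x)$, an edge $f$ of $B$ and a vertex $v$. We count the embeddings $B[J_f]\to\Gamma$ which map $x$ to $v$ and $f$ to a lost edge. By closeness, their number is
\begin{itemize}
\item $O(\gamma nq)$ if $x\in f$;
\item $O(\gamma n^2q^{1+j})$ if $|J_f|=3$ and $x$ is adjacent to $j\in\{0,1,2\}$ ends of $f$;
\item $O(nq\cdot\gamma n^2q^3)$ if $|J_f|=4$, since $f$ then lies in the neighbourhood of a neighbour of $x$.
\end{itemize}
In each case this is $O(\gamma n^{\rho(J_f)})$. By \ref{Ga3} and \eqref{eq:tame}, each such embedding has at most $\ell_0n^{\rho(B)-\rho(J_f)}$ extensions to $B$. So only $O(\gamma\ell_0n^{\rho(B)})$ of the embeddings in \ref{Ga2} use a lost edge, and at least $n^{\rho(B)}/3$ are embeddings into $S$. Let $\phi_v$ be uniformly distributed on the latter. By \ref{Ga3},
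\[
 \Pr(\phi_v|_{J_0}=g)\le3\ell_0\max_{J\supseteq J_0}n^{-\rho(J)}
\]
whenever $x\in J_0$, which gives \ref{S3}. If $|J_0|=2$, then \eqref{eq:add} and $\delta>0$ show that the maximum is attained at $J=J_0$. Consequently
\[
 \mu_v(w)\le3s\ell_0\Big(\frac1n+\frac{\mathbf 1[vw\in E(\Gamma)]}{nq}\Big).
\]
Together with the degree bound and \ref{Ga1}, this gives \ref{S1} and \ref{S2}. This proves \ref{P2}.

\paragraph{Game 3.}
For every $H\in\cH(n,\Delta)$ and every sparse graph $S$ on $V$ with no copy of $H$, let $\cF_{H,S}$ be the hypergraph on $E(K_n)$ whose hyperedges are the sets $E(H')\sm E(S)$, where $H'$ ranges over the copies of $H$ in $K_n$. Apply Theorem~\ref{thm:containers} to each $\cF_{H,S}$ with $\eta=n^{-3\eps}$. Let $\cT$ consist of the complements of all these containers which have size at least $n^{2-3\eps}/2$. Counting the choices of $H$, $S$ and the container gives
\[
 \log|\cT|\le n^{2-\theta+3\eps+o(1)}.
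\]
On the other hand, $|T|/(3b)\ge n^{2-\theta+4\eps}/6$ for every $T\in\cT$. By Theorem~\ref{thm:beck}, Maker can claim an edge in every $T\in\cT$.

Let $G$ be her final graph, let $S\se G$ be sparse, and suppose that $G$ has no copy of $H$. Then $E(G)$ is independent in $\cF_{H,S}$, so it lies in a container $C$. The complement of $C$ is not in $\cT$, and thus has fewer than $n^{2-3\eps}/2$ elements. Take a cover of $\cF_{H,S}[C]$ of $q$-weight at most $qn^{2-3\eps}/2$. Discard its members which meet $E(S)$, as they lie in no hyperedge, and add the singletons $\{f\}$ for all $f\notin C$. The resulting family is as required in \ref{P3}.
\end{proof}

\subsection{Tame balls are everywhere (Lemma~\ref{lem:tame})}\label{sec:tame}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
Let $\tau(u)\le\binom\Delta2$ be the number of triangles of $H$ containing $u$. Start at the given vertex and move, as long as possible, to a vertex within distance two with a larger value of $\tau$. We stop within distance $\Delta^2$, at a vertex $x$ with $\tau(x)\ge\tau(u)$ for all $u$ within distance two of $x$. Every copy of $K_{\Delta+1}$ in $H$ is a component, so $x$ lies in no such copy. We show that the ball around $x$ is tame.

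Let $f=yz$ be an edge, and try $J_f=f\cup\{x\}$. If $x\in f$, then \ref{T2} holds by \eqref{eq:add}. So assume $x\notin f$. By \eqref{eq:add}, \ref{T2} can fail only if there is a non-empty set $Y$, disjoint from $\{x,y,z\}$, such that every vertex of $Y$ is adjacent to $x$, $y$, $z$ and to exactly $\Delta-3$ vertices of $Y$. Call such a set \emph{tight}. Vertices of a tight set have no other neighbours, and $\Delta-2\le|Y|\le\Delta-1$, where the upper bound holds because $y$ is also adjacent to $z$.

Suppose that $|Y|=\Delta-1$. Then $N(y)=Y\cup\{z\}$ and $N(z)=Y\cup\{y\}$, so $\tau(y)=e(Y)+|Y|$. The vertex $x$ has at most one neighbour outside $Y$, and this neighbour sends no edge to $Y$. Thus $\tau(x)=e(Y)<\tau(y)$, a contradiction.

Hence $|Y|=\Delta-2$ and $Y$ is a clique. Let $w\in Y$, and let $k$ be the number of non-neighbours of $x$ in $\{y,z\}$. Then $k\ge1$, since $x$ lies in no $K_{\Delta+1}$, and $\tau(w)=\binom\Delta2-k$. The vertex $x$ has $\Delta-k$ neighbours in $Y\cup\{y,z\}$, and its other neighbours send no edge to $Y$. So $\tau(x)\le\binom\Delta2-k(\Delta-2)$, which forces $\Delta=3$ and $Y=\{w\}$. If $k=1$, say $xy\in E(H)$, then $w$ and $y$ have no neighbour outside $\{w,x,y,z\}$. This gives $\tau(x)=1<2=\tau(w)$, a contradiction.

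We are left with $\Delta=3$ and $k=2$. In this case we take $J_f=\{x,w,y,z\}$ instead, which satisfies \ref{T1}. Adding a non-empty set $Y'$ to $J_f$ adds at most $3|Y'|$ edges. Equality requires every $w'\in Y'$ to have three neighbours in $J_f$, and these must be $x$, $y$ and $z$. But then $\{w,w'\}$ is a tight set of size $\Delta-1$, which we have excluded. So \ref{T2} holds.
\end{proof}

\subsection{Avoiding a family of small weight (Lemma~\ref{lem:embed})}\label{sec:embed}

We start with a random bijection from $V(H)$ to $V$, and modify it so that every vertex at which $\cA$ is heavy is covered by a ball embedded in $S$. The bijection and the balls are chosen together, in a single application of the local lemma.

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $L$ be the set of vertices $w\in V$ with
\begin{equation}\label{eq:L}
 \sum_{A\in\cA:\ w\in V(A)}2^{-v(A)}q^{e(A)}\ge qn^{1-\eps}.
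\end{equation}
Summing over $w$ and using $v(A)2^{-v(A)}\le1$ shows that $t:=|L|\le n^{1-2\eps}$.

\paragraph{The random choices.}
For every non-empty $U\se L$, the Cauchy--Schwarz inequality and \ref{S2} give
\[
 \sum_{v\in U}\sum_{w\in U}\mu_v(w)\le\Big(|U|\sum_{v,v'\in U}\sum_{w\in V}\mu_v(w)\mu_{v'}(w)\Big)^{1/2}\le|U|\Big(\frac\ell{nq}+\frac{|U|\ell}n\Big)^{1/2}\le\frac{|U|}2 .
\]
So some $v\in U$ satisfies $\sum_{w\in U}\mu_v(w)\le1/2$. Repeatedly removing such a vertex and placing it last, we order $L$ as $v_1,\dots,v_t$ so that the image of $\phi_{v_i}$ avoids $\{v_1,\dots,v_{i-1}\}$ with probability at least $1/2$. Let $\phi_i$ be distributed as $\phi_{v_i}$ conditioned on this event. The conditioning at most doubles any probability.

Choose balls $(B_1,x_1),\dots,(B_t,x_t)$ in $H$, each identified with $(B,x)$, which are pairwise disjoint and have no edges between them. Regard $\phi_i$ as a map on $B_i$. Let $X_0$ be the union of the vertex sets of these balls, and write $\phi(a)=\phi_i(a)$ for $a\in V(B_i)$. By \ref{S1},
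\begin{equation}\label{eq:hit}
 \sum_{a\in X_0}\Pr(\phi(a)=u)\le1+2\ell\quad\text{for every }u\in V.
\end{equation}
Let $\sigma\colon V(H)\to V$ be a uniformly random bijection, and let $\sigma,\phi_1,\dots,\phi_t$ be independent. We first forbid two kinds of events.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The sets $\phi_i(B_i-x_i)$ and $\phi_j(B_j-x_j)$ intersect, for some $i\ne j$.
\item\label{E2} $\sigma(a)\in\phi_i(B_i)$ for some $a\in X_0$ and some $i$.
\end{enumerate}
Split \ref{E1} into elementary events by prescribing $\phi_i$ and $\phi_j$. By \ref{S2}, they put load at most $16t\ell/n$ on each index. Split \ref{E2} by prescribing $\phi_i$ and $\sigma(a)$. These events put load at most $8st/n$ on a vertex of $H$, at most $8s^2t/n$ on an index and, by \eqref{eq:hit}, at most $8(1+2\ell)st/n$ on a vertex of $V$. All these loads are $o(1)$.

\paragraph{The embedding.}
Suppose that neither \ref{E1} nor \ref{E2} occurs. For $i=1,\dots,t$ in turn, declare $B_i$ \emph{active} if $v_i$ is not in the image of an earlier active ball. The images of the active balls cover $L$. They are pairwise disjoint, because \ref{E1} fails and each $\phi_i$ avoids the earlier roots.

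Let $X_1$ be the set of vertices in active balls. As \ref{E2} fails, the pairs $\{\sigma(a),\phi(a)\}$ with $a\in X_1$ are pairwise disjoint. Let $\pi$ be $\sigma$ followed by the transpositions of all these pairs. Thus $\pi$ is a bijection, and
\[
 \pi(y)=\begin{cases}\phi(y)&\text{if }y\in X_1,\\ \sigma(a)&\text{if }\sigma(y)=\phi(a)\text{ for some }a\in X_1,\\ \sigma(y)&\text{otherwise.}\end{cases}
\]

Suppose that $\pi(H)$ contains some $A\in\cA$. Let $\psi$ be the restriction of $\pi^{-1}$ to $V(A)$. Partition $V(A)=F\cup M\cup P$ according to whether $\psi(w)$ falls under the first, second or third case above. For $w\in M$, let $a_w$ be the vertex $a$ in the second case. These data have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{pa} $\psi$ is an embedding of $A$ into $H$, and $M\cup P$ is disjoint from $L$.
\item\label{pb} $F$ is independent in $A$, and $\psi(F)\se\bigcup_i\partial B_i$.
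\item\label{pc} No ball $B_i$ meets both $\psi(F)$ and $\psi(M\cup P)$.
\item\label{pd} The vertices $a_w\in X_0$ are distinct and lie outside $\psi(M\cup P)$.
\end{enumerate}
Only \ref{pb} needs comment. An edge of $H$ inside $X_1$ lies in one active ball, so it is mapped to $S$ and not to $A$. Hence $F$ is independent. As $A$ has no isolated vertex, each vertex of $\psi(F)$ then has a neighbour outside its ball, and so lies on the boundary.

Call any collection $(A,\psi,F,M,P,(a_w)_{w\in M})$ satisfying \ref{pa}--\ref{pd} a \emph{pattern}. We say that it \emph{occurs} if
\begin{align}
 &\phi(\psi(w))=w\quad\text{for }w\in F,\label{eq:occF}\\
 &\sigma(\psi(w))=w\quad\text{for }w\in P,\qquad \sigma(a_w)=w\ \text{ and }\ \sigma(\psi(w))=\phi(a_w)\quad\text{for }w\in M.\label{eq:occS}
\end{align}
It suffices to find an outcome in which \ref{E1} and \ref{E2} fail and no pattern occurs.

\begin{claim}\label{cl:pattern}
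Consider a pattern in which $A$ has $k$ vertices and $\kappa$ components, and let $p_F$ be the probability of \eqref{eq:occF}. Then
\[
 n^{-|M|-|P|}\,p_F\le(2\ell)^k\,n^{-\kappa-\delta(k/2-1)}\,\frac{q^{e(A)}}{nq}.
\]
\end{claim}

\begin{proof}
Let $I$ be the set of indices $i$ for which $Q_i=\psi(F)\cap V(B_i)$ is non-empty. By \ref{S3} there are sets $J_i$ with $Q_i\cup\{x_i\}\se J_i\se V(B_i)$ such that $p_F\le\prod_{i\in I}2\ell n^{-\rho(J_i)}$.

Let $J_i'$ be the union of those components of $H[J_i]$ which meet $Q_i$. Any other component $C$ makes a non-negative contribution to $\rho(J_i)$, namely $\rho(C)$ if $x_i\in C$ and $|C|-\theta e(C)$ otherwise. Hence
\[
 \rho(J_i)\ge|J_i'|-\theta e(J_i')-\mathbf 1[x_i\in J_i'].
\]
Let $r$ be the number of $i\in I$ with $x_i\in J_i'$. For each such $i$, the set $J_i'$ contains a path from $x_i$ to the boundary, so $|J_i'\sm Q_i|\ge R$.

Let $D\se H$ be the union of $\psi(A)$ and the graphs $H[J_i']$ with $i\in I$. By \ref{pb} and \ref{pc}, this union is edge-disjoint, and $v(D)=|M|+|P|+\sum_{i\in I}|J_i'|\ge k+rR$. Therefore
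\begin{equation}\label{eq:D}
 n^{-|M|-|P|}\,p_F\le(2\ell)^kq^{e(A)}n^{-(v(D)-r-\theta e(D))}.
\end{equation}
Since $F$ is independent, each component of $\psi(A)$ contains a vertex of $\psi(M\cup P)$. Pick one in each component. By \ref{pc}, these $\kappa$ vertices have pairwise disjoint closed neighbourhoods in $D$. Now \eqref{eq:density}, together with $\kappa\le k/2$ and $\delta R\ge1$, gives
\[
 v(D)-r-\theta e(D)\ge\kappa+1-\theta+\delta(k-\kappa-1+rR)-r\ge\kappa+1-\theta+\delta(k/2-1).
\]
Substituting this into \eqref{eq:D} proves the claim, as $n^{1-\theta}=nq$.
\end{proof}

\paragraph{The loads.}
Split the occurrence of a pattern into elementary events by prescribing $\phi_i$ for every ball which meets $\psi(F)$ or contains some $a_w$. Each scope has at most $5k$ elements. Given all the $\phi_i$, the conditions \eqref{eq:occS} prescribe $j=|P|+2|M|$ values of $\sigma$, by \ref{pd}. They hold with probability at most $(n-j)!/n!\le(3/n)^j$.

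For a fixed $A$ there are at most $n^\kappa\Delta^k$ embeddings $\psi$, at most $3^k$ partitions, and at most $n$ choices for each $a_w$. By Claim~\ref{cl:pattern}, the sum of $2^{|\mathrm{scope}(E)|}\Pr(E)$ over all elementary events arising from $A$ is at most
\[
 \lambda(A):=(1728\Delta\ell)^k\,n^{-\delta(k/2-1)}\,\frac{q^{e(A)}}{nq}.
\]
Since $k\ge2$ and $\ell=n^{o(1)}$, we have
\begin{equation}\label{eq:lambda}
 k^2\lambda(A)\le\ell^3\,2^{-k}\,\frac{q^{e(A)}}{nq}.
\end{equation}
An element can enter the scope of one of these events in four ways.
\begin{enumerate}[label=(\arabic*)]
\item It is a vertex $u\in M\cup P$. Then $u\in V(A)\sm L$. By \eqref{eq:lambda} and the failure of \eqref{eq:L}, the total load of this kind on $u$, over all $A$, is at most $\ell^3n^{-\eps}$.
\item It is a vertex $y$ of $H$, which lies in the image of $\psi$ or equals some $a_w$. At most $kn^{\kappa-1}\Delta^k$ embeddings have $y$ in their image, and prescribing $a_w=y$ saves a factor of $n$. So $A$ contributes at most $2k\lambda(A)/n$.
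\item It is an index $i$. Then a vertex of $B_i$ lies in the image of $\psi$ or equals some $a_w$. By the count in (2), $A$ contributes at most $2ks\lambda(A)/n$.
\item It is a vertex $u=\phi(a_w)$ for some $w\in M$. Fix $w$ and the rest of the pattern, and sum over $a_w$. At most $ks$ choices of $a_w$ lie in balls meeting $\psi(F)$. For every other choice, the event $\phi(a_w)=u$ is independent of \eqref{eq:occF}. By \eqref{eq:hit}, the factor $n$ for the choice of $a_w$ can thus be replaced by $ks+1+2\ell$. So $A$ contributes at most $k(ks+1+2\ell)\lambda(A)/n$.
\end{enumerate}
In (2)--(4) the contribution of $A$ is at most $4s\ell k^2\lambda(A)/n$. By \eqref{eq:lambda}, the sum over all $A\in\cA$ is at most $4s\ell^4w_q(\cA)/(qn^2)\le4s\ell^4n^{-3\eps}$.

Hence all loads are $o(1)$, and Lemma~\ref{lem:LLL} gives the required outcome.
\end{proof}

\section{Maker's strategy for $\Delta=2$}\label{sec:two}

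Here Maker works at density $p=Kn^{-1/2}$ for a large constant $K$, and plays only one game.

\begin{definition}
A graph $G$ on $V$ is \emph{$(\alpha,p)$-good} if it has the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Every vertex has degree at least $np/2$.
\item\label{G2} If $X,U\se V$ satisfy $|X|\ge\alpha np$ and $|U|\ge\alpha n$, then $\sum_{x\in X}\deg(x,U)\ge|X||U|p/2$.
\item\label{G3} For every $v$, any two disjoint subsets of $N(v)$ of size at least $\alpha np$ are joined by an edge.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:two}
There is $\alpha>0$ such that, for every constant $K>0$ and all large $n$, every $(\alpha,Kn^{-1/2})$-good graph on $n$ vertices contains all graphs in $\cH(n,2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{main:M} for $\Delta=2$]
Take $\alpha$ from Lemma~\ref{lem:two}, and let $\gamma=\alpha^2/20$. Let $K\ge10^8\gamma^{-2}$ be a large constant, let $p=Kn^{-1/2}$ and let $\Gamma\sim G(n,p)$.

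For fixed $X$ and $U$ as in \ref{G2}, Chernoff's inequality shows that $\sum_{x\in X}\deg_\Gamma(x,U)\ge\frac34|X||U|p$ except with probability $\exp(-\Omega(\alpha^2K^2n))$. There are at most $4^n$ such pairs, so a.a.s.\ this holds for all of them.

Next, fix $v$ and expose $N_\Gamma(v)$, which we may assume has at most $2np$ vertices. Two disjoint subsets of it of size at least $\alpha np$ are joined by at least $\alpha^2n^2p^3/2$ edges, except with probability $\exp(-\alpha^2K^2np/8)$. There are at most $4^{2np}$ such pairs, so a.a.s.\ this holds for all of them and for all $v$.

By Corollary~\ref{cor:close}, if $b\le10^{-24}\gamma^6/p$, then Maker can claim a graph $G$ which is $(\gamma,p)$-close to a graph with both properties. Its minimum degree is at least $(1-3\gamma)np$. The lost edges reduce the sum in \ref{G2} by at most $2\gamma np|X|\le|X||U|p/4$, and the count in \ref{G3} by at most $\gamma n^2p^3<\alpha^2n^2p^3/2$. So $G$ is $(\alpha,p)$-good, and Lemma~\ref{lem:two} applies.
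\end{proof}

\subsection{Good graphs contain all graphs of maximum degree two (Lemma~\ref{lem:two})}

We cut $H$ into short blocks, embed each block except for one vertex, and insert the missing vertices with Hall's theorem. Finishing with a matching in this way goes back to Alon and F\"uredi~\cite{AF}. Here a pair of vertices typically has only boundedly many common neighbours, so Hall's condition may fail. We therefore find the few blocks and vertices responsible and treat them beforehand. This requires a matching condition which survives later changes, an idea familiar from the absorbing method of Montgomery~\cite{Mont}.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $h=\lceil10^{-5}n\rceil$, and let $\alpha$ be a sufficiently small absolute constant. Let $G$ be $(\alpha,p)$-good, where $p=Kn^{-1/2}$. Call a vertex \emph{poor for $U$} if it has fewer than $|U|p/2$ neighbours in $U$. We use \ref{G2} in two ways.
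\begin{itemize}
\item If $|U|\ge\alpha n$, then fewer than $\alpha np$ vertices are poor for $U$.
\item If $|X|\ge\alpha np$, then fewer than $\alpha n$ vertices have no neighbour in $X$.
\end{itemize}

By adding edges, we may assume that all components of $H\in\cH(n,2)$ are cycles, except possibly for one $K_1$ or $K_2$. Each cycle of length at most $15$ is a \emph{block}. Split each longer cycle into arcs with between $8$ and $15$ vertices. The first vertex of each arc is an \emph{anchor}, and the rest of the arc is a block. Such a block is a path, and its two neighbouring anchors are called its anchors. Each anchor belongs to two blocks, and there are at least $(n-2)/15$ blocks. Each block has a \emph{centre}, which is the fourth vertex of a path and an arbitrary vertex of a cycle.

\begin{claim}\label{cl:paths}
Let $U\se V$ with $|U|\ge n/400$.
\begin{enumerate}[label=(\alph*)]
\item\label{reach} Let $u$ have at least $np/1000$ neighbours in $U$, and let $2\le j\le15$. Then all but at most $2\alpha n$ vertices of $U$ can be reached from $u$ by a path of length $j$ which lies in $U\cup\{u\}$.
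\item\label{complete} Suppose that the centre and the anchors of a block are placed on vertices outside $U$, each with at least $np/1000$ neighbours in $U$. Then the rest of the block can be embedded in $U$.
\end{enumerate}
\end{claim}

\begin{proof}
From a vertex with at least $np/1000$ neighbours in $U$, we can greedily grow a path of any bounded length through vertices of $U$ which are not poor for $U$. We can also avoid any bounded set of vertices. The end of the path again has at least $np/1000$ neighbours in $U$.

For \ref{reach}, grow such a path of length $j-2$, and let $X$ be the set of unused neighbours of its end in $U$. Every vertex of $U$ which is off the path and has a neighbour in $X$ can be reached.

For \ref{complete}, a triangle is given by \ref{G3}. In all other cases we need one or two connections of length $j\ge4$ between given vertices $u$ and $u'$, where $u=u'$ for a cycle. Grow a path of length $j-4$ from $u$. Choose disjoint sets $X,X'\se U$ of $\lceil\alpha np\rceil$ unused neighbours of its end and of $u'$, respectively. All but $2\alpha n$ vertices have a neighbour in both sets. Any unused such vertex in $U\sm(X\cup X')$ completes the connection.
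\end{proof}

By \ref{G1}, a random choice gives disjoint sets $W_1,W_2\se V$ of size $\lceil n/200\rceil$ such that every vertex has at least $np/500$ neighbours in each. Embed the exceptional component, if there is one, and all anchors outside $W_1\cup W_2$.

\paragraph{Step 1: embedding the blocks without their centres.}
In this step $U$ denotes the current set of unused vertices outside $W_1\cup W_2$. No centre is embedded, so $|U|\ge n/20$ throughout. As long as there is an untouched block with no anchor poor for $U$, we embed it in $U$, except for its centre. The images $a,a'$ of the two neighbours of the centre are chosen as follows.
\begin{itemize}
\item For a cycle of length $j$, choose $a$ uniformly among the vertices of $U$ which are not poor for $U$. Then choose $a'$ uniformly among the vertices joined to $a$ by a path of length $j-2$ in $U$, and use such a path.
\item For a path, choose $a$ uniformly among the vertices which can be reached from the first anchor by a path of length three through $U$, and use such a path. Then choose $a'$ in the same way from the second anchor, with a disjoint path of the required length.
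\end{itemize}
When the process stops, at most $2\alpha np$ blocks are untouched. Let $M$ be the set of the other blocks, and let $Y$ be the final set $U$. Then $|M|,|Y|\ge n/20$. Define an auxiliary bipartite graph $\Lambda$ between $M$ and $V$ by joining each block to the common neighbours of its vertices $a$ and $a'$. We claim that with positive probability
\begin{equation}\label{eq:hole}
 \text{any $h$ blocks of $M$ and any $h$ vertices of $V$ span an edge of $\Lambda$.}
\end{equation}

Fix a set $Z\se V$ of size $h$, and consider one step of the process, conditioned on the previous ones. By Claim~\ref{cl:paths}~\ref{reach}, the vertex $a$ is uniform on a set of size at least $n/25$. So it is poor for $Z$ with probability $o(1)$. Otherwise $X=N(a)\cap Z$ has at least $3\alpha np$ vertices. If the block is not a triangle, then $a'$ is uniform on a set of size at least $n/25$, so it has no neighbour in $X$ with probability at most $25\alpha$. For a triangle, $a'$ is uniform on a set of at least $np/40$ neighbours of $a$. By \ref{G3}, fewer than $\alpha np$ of them have no neighbour in $X$.

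In every case, the block has no $\Lambda$-neighbour in $Z$ with probability at most $50\alpha$. A union bound over $Z$ and over the sets of $h$ steps shows that \eqref{eq:hole} fails with probability at most $4^n(50\alpha)^h<1$. Fix an outcome satisfying \eqref{eq:hole}.

\paragraph{Step 2: finding the obstructions.}
Choose $M_0\se M$ of size $\lceil n/40\rceil$, and start with $M^*=V^*=\emptyset$. Repeat the following operations as long as one of them is possible and $|M^*|,|V^*|<h$.
\begin{itemize}
\item If a set $I\se M\sm M^*$ with $|I|\le h$ has fewer than $|I|$ $\Lambda$-neighbours in $Y\sm V^*$, add $I$ to $M^*$.
\item If a set $Z\se V\sm V^*$ with $|Z|\le h$ has fewer than $|Z|$ $\Lambda$-neighbours in $M_0\sm M^*$, add $Z$ to $V^*$.
\end{itemize}
At the end $|M^*|,|V^*|\le2h$, and $M^*$ has at most $|M^*|+|V^*|\le4h$ neighbours in $Y$. As $|Y|\ge5h$, \eqref{eq:hole} implies $|M^*|<h$. In the same way, $|M_0|\ge5h$ implies $|V^*|<h$. So the process stopped because neither operation was possible.

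\paragraph{Step 3: removing the obstructions.}
Call the following blocks \emph{open}: the untouched blocks, the blocks of $M^*$, and $2h$ further blocks of $M\sm(M_0\cup M^*)$. There are between $2h$ and $4h$ open blocks. Undo their embeddings, keeping the anchors in place. We now embed all open blocks completely, so that afterwards every vertex of $V^*$ is used and no vertex of $Y\sm V^*$ is used. This takes at most $60h$ vertices. So each of $W_1$ and $W_2':=W_2\sm V^*$ always has at least $n/300$ unused vertices.

Let $P$ be the set of vertices which are poor for $W_2'$, so that $|P|<\alpha np$. First, make each unused vertex of $P\cap V^*$ the centre of an open block, and complete this block in $W_1\sm P$. Then embed in $W_1\sm P$ each remaining open block which has an anchor in $P$. At most $3\alpha np$ blocks are involved, so every vertex keeps at least $np/1000$ unused neighbours in $W_1\sm P$. Hence Claim~\ref{cl:paths}~\ref{complete} applies throughout.

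At least $h$ open blocks remain. Place their centres so that every unused vertex of $V^*$ receives one, and put the other centres on unused vertices of $W_1\sm P$. No anchor or centre of a remaining open block lies in $P$. As long as some remaining open block has no anchor or centre which is poor for the unused part of $W_1$, complete it there by Claim~\ref{cl:paths}~\ref{complete}. This leaves at most $2\alpha np$ open blocks. Their anchors and centres each have at least $np/600$ neighbours in $W_2'$, which is still entirely unused. So we can complete these blocks one at a time in $W_2'$.

\paragraph{Step 4: inserting the centres.}
Let $M'$ be the set of blocks which still lack a centre, and let $V'$ be the set of unused vertices. Then $|M'|=|V'|$, and
\[
 M_0\sm M^*\se M'\se M\sm M^*,\qquad Y\sm V^*\se V'\se V\sm V^*.
\]
By Step 2, every set of size at most $h$ on either side of $\Lambda[M',V']$ satisfies Hall's condition. Suppose that $I\se M'$ violates it, so that $|I|>h$. By \eqref{eq:hole}, the set $Z=V'\sm N_\Lambda(I)$ has size less than $h$. But its neighbours in $M'$ lie in $M'\sm I$, and $|M'\sm I|<|Z|$, a contradiction. Therefore $\Lambda[M',V']$ has a perfect matching, which completes the embedding of $H$.
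\end{proof}

\section{Breaker's strategy}\label{sec:breaker}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{main:B}]
For $\Delta=2$, Chv\'atal and Erd\H{o}s~\cite{CE} showed that Breaker can prevent all triangles when $b\ge2\sqrt n$.

Let $\Delta\ge3$ and $r=\Delta+1$. The proof of \cite[Theorem 1.1 (ii)]{LN} shows that there is $C'>0$ such that, for every $n$ and every prescribed vertex $v$, Breaker with bias at least $C'n^{2/(r+2)}$ can keep $v$ out of every copy of $K_r$ in Maker's graph. With $r$ times this bias, he follows that strategy for $r$ different vertices simultaneously. Any $\lfloor n/r\rfloor$ disjoint copies of $K_r$ miss at most $r-1$ vertices, so Maker cannot claim them.
\end{proof}

\end{document}
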